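\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divg}{div}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bw}{\mathbf w}
\newcommand{\bo}{\mathbf 0}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Thermoelectric Model]{A Short Proof of Existence and Regularity of Weak Solutions for a Thermoelectric Model}
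\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Pan and Zhang on existence, regularity and small-data uniqueness for the steady Maxwell system with Joule heating. Their two boundary conditions are treated at once. Caccioppoli's inequality gives a stability estimate from which both existence and uniqueness follow, and Diesselhorst's substitution gives continuity of the temperature. Neither Campanato spaces nor regularity of harmonic fields is used. Uniqueness is obtained on Lipschitz domains, with a threshold independent of the boundary temperature.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The system}\

Let $\Om\subset\R^3$ be a bounded Lipschitz domain with outer unit normal $\nu$. We study a temperature $u$ and a magnetic field $\bH$ satisfying
\begin{equation}\label{P1}
\left\{\begin{aligned}
&\nabla\times[\sigma(u)^{-1}\nabla\times\bH]=\bo,\quad \nabla\cdot\bH=0 &&\text{in }\Om,\\
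&-\Delta u=\sigma(u)^{-1}|\nabla\times\bH|^2 &&\text{in }\Om,\\
&u=u^0,\quad \nu\cdot\bH=0,\quad \nu\times[\sigma(u)^{-1}\nabla\times\bH]=\nu\times\bE^0 &&\text{on }\p\Om,
\end{aligned}\right.
\end{equation}
or
\begin{equation}\label{P2}
\left\{\begin{aligned}
&\nabla\times[\sigma(u)^{-1}\nabla\times\bH]=\bo,\quad \nabla\cdot\bH=0 &&\text{in }\Om,\\
&-\Delta u=\sigma(u)^{-1}|\nabla\times\bH|^2 &&\text{in }\Om,\\
&u=u^0,\quad \nu\times\bH=\nu\times\bH^0 &&\text{on }\p\Om.
\end{aligned}\right.
\end{equation}
Here $a=\sigma(u)$ is the conductivity and $\bE=a^{-1}\nabla\times\bH$ is the electric field. The difficulty is that, a priori, $a$ is only measurable and the heat source $a|\bE|^2$ is only integrable.

The model is due to Yin \cite{Yin}. When the full trace of $\bH$ is prescribed, Kang and Kim \cite{KK} proved global H\"older continuity of steady states. Pan \cite{Pan15} constructed classical solutions of \eqref{P2} for small data. If $\bE$ is a gradient, the equations become the thermistor problem, for which see \cite{Ci88,Ci89,HRS}.

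For large data and arbitrary topology, \eqref{P1} and \eqref{P2} were solved by Pan and Zhang \cite{PZ}, whose proof is the only earlier one known to us. They split $\bE$ into a gradient and a harmonic field, and control the latter on Lipschitz domains by the fractional estimates of \cite{MMT}. They prove continuity of their fixed point map by following each part of the splitting to the limit. Continuity of $u$ comes from estimates in Campanato spaces, and uniqueness from a quantitative form of the resulting $L^q$ theory.

The present proof avoids these steps. A partition of unity and the De Giorgi--Nash theorem give $\bE=\nabla\Phi+\bk$, with $\Phi$ H\"older continuous and $\bk$ bounded. Since $\nabla\cdot(a\bE)=0$,
\begin{equation}\label{joule}
a|\bE|^2=\nabla\cdot(\Phi a\bE)+a\bE\cdot\bk.
\end{equation}
We use this identity twice. Testing it with $v^2$ gives
\[
\|v\bE\|_{L^2(\Om)}\le CM\|\nabla v\|_{L^2(\Om)},\qquad v\in H^1_0(\Om),
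\]
where $M$ is the size of the electromagnetic datum. This one inequality shows that the fixed point map is well defined, compact, continuous and, for Lipschitz $\sigma$ and small $M$, a contraction. The identity also shows that
\[
\psi=\int_0^u\frac{ds}{\sigma(s)}+\frac{\Phi^2}{2}
\]
solves a scalar equation in which the quadratic term has cancelled. Thus $\psi$ and $u$ are H\"older continuous, and the rest is linear theory.

The ingredients have earlier sources. The fixed point map, the De Giorgi--Nash bound for the potential, the divergence form \eqref{joule} and the final linear bootstrap follow \cite{PZ}. We compare two solutions as in \cite[Theorem 5]{HRS} and \cite[Lemma 5.1]{PZ}, but the weighted inequality above replaces the $L^3$ bound on the field. That inequality is Caccioppoli's, with an arbitrary function of $H^1_0(\Om)$ as the cut-off. The function $\psi$ goes back to Diesselhorst \cite{Di} and was used for the thermistor problem by Cimatti \cite{Ci88,Ci89}. Our contribution is to show that these tools suffice for \eqref{P1} and \eqref{P2}.

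\subsection{Main results}\

Throughout the paper $\Om$ is a bounded Lipschitz domain in $\R^3$, $3<q<\infty$, $u^0\in H^1(\Om)$, and
\begin{equation}\label{sig}
\sigma\in C^0(\R),\qquad 0<\sigma_1\le\sigma\le\sigma_2<\infty,
\end{equation}
with constants $\sigma_1,\sigma_2$. The spaces below are defined in Section 2.

\begin{Thm}\label{main1}
Let $\bE^0\in L^q(\Om,\R^3)$ be curl-free. Then \eqref{P1} has a weak solution in $H^1(\Om)\times[H_0(\divg0,\Om)\cap H(\curl,\Om)]$, and the following hold.
\begin{itemize}
\item[(i)] If $\Om$ is $C^2$ and $u^0\in W^{1,q}(\Om)$, every weak solution lies in $W^{1,q}(\Om)\times W^{1,q}(\Om,\R^3)$.
\item[(ii)] Let $0<\alpha<1$. If $\Om$ is $C^{3,\alpha}$ and simply connected, $\sigma\in C^{1,\alpha}_{\rm loc}(\R)$, $u^0\in C^{2,\alpha}(\cOm)$ and $\bE^0\in C^{1,\alpha}(\cOm,\R^3)$, every weak solution lies in $C^{2,\alpha}(\cOm)\times C^{2,\alpha}(\cOm,\R^3)$.
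\item[(iii)] Let $\sigma$ be Lipschitz with constant $L>0$. There is $\eta=\eta(\Om,q,\sigma_1,\sigma_2,L)>0$ such that, if $\|\bE^0\|_{L^q(\Om)}<\eta$, exactly one weak solution has $\bH\in\mathbb H_N(\Om)^\perp$.
\end{itemize}
\end{Thm}

\begin{Thm}\label{main2}
Let $\bH^0\in W^{1,q}(\Om,\R^3)$. Then \eqref{P2} has a weak solution in $H^1(\Om)\times[H(\divg0,\Om)\cap H(\curl,\Om)]$, and the following hold.
\begin{itemize}
\item[(i)] If $\Om$ is $C^2$ and $u^0\in W^{1,q}(\Om)$, every weak solution lies in $W^{1,q}(\Om)\times W^{1,q}(\Om,\R^3)$.
\item[(ii)] Let $0<\alpha<1$. If $\Om$ is $C^{3,\alpha}$ and has no holes, $\sigma\in C^{1,\alpha}_{\rm loc}(\R)$, $u^0\in C^{2,\alpha}(\cOm)$ and $\bH^0\in C^{2,\alpha}(\cOm,\R^3)$, every weak solution lies in $C^{2,\alpha}(\cOm)\times C^{2,\alpha}(\cOm,\R^3)$.
\item[(iii)] Let $\sigma$ be Lipschitz with constant $L>0$. There is $\eta=\eta(\Om,q,\sigma_1,\sigma_2,L)>0$ such that, if $\|\nabla\times\bH^0\|_{L^q(\Om)}<\eta$, exactly one weak solution has $\bH\in\bH^0+\mathbb H_D(\Om)^\perp$.
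\end{itemize}
\end{Thm}

These are Theorems 1.1 and 1.2 of \cite{PZ}, with (iii) strengthened. There, (iii) requires a $C^2$ domain and $u^0\in W^{1,q}(\Om)$, and $\eta$ depends on $u^0$.

Section 2 states the linear results that we quote, all of which are also used in \cite{PZ}, and constructs the potential. Existence is proved in Section 3, parts (i) and (ii) in Section 4, and part (iii) in Section 5. Each proof covers both systems.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the $L^p(\Om)$ norm. The symbols $(\cdot,\cdot)$ and $\perp$ refer to $L^2(\Om)$. Constants $C$ depend only on $\Om,q,\sigma_1,\sigma_2$ unless stated otherwise. Let $H(\curl,\Om)$ be the space of $L^2$ fields with curl in $L^2$, and $H(\divg0,\Om)$ that of divergence-free $L^2$ fields. The subspaces $H_0(\curl,\Om)$ and $H_0(\divg0,\Om)$ are defined by vanishing tangential and normal trace, respectively.

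We call \eqref{P1} Case I and \eqref{P2} Case II, and use the following notation.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 &\text{Case I}&\text{Case II}\\ \hline
V& H^1_0(\Om)&H^1(\Om)\\
X&\{\bY\in H_0(\curl,\Om):\nabla\times\bY=\bo\}&\{\bY\in H(\curl,\Om):\nabla\times\bY=\bo\}\\
\cW& H_0(\divg0,\Om)\cap H(\curl,\Om)&H(\divg0,\Om)\cap H_0(\curl,\Om)\\
\mathbb H&\mathbb H_N(\Om)&\mathbb H_D(\Om)
\end{array}
\]
The space of harmonic fields in the last row is by definition $\mathbb H=\{\bw\in\cW:\nabla\times\bw=\bo\}$. In both cases $X$ and $\mathbb H$ are closed in $L^2(\Om,\R^3)$, and $\nabla H^1_0(\Om)\subset\nabla V\subset X$.

The Helmholtz--Weyl decomposition on Lipschitz domains (\cite{Pi}, \cite[Theorem 5.3]{BPS}) states that $X^\perp$ equals $\nabla\times H(\curl,\Om)$ in Case I and $\nabla\times H_0(\curl,\Om)$ in Case II. Subtracting from a vector potential its projection on $\nabla H^1(\Om)$, respectively $\nabla H^1_0(\Om)$, puts it in $\cW$. Hence
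\begin{equation}\label{HW}
X^\perp=\nabla\times\cW.
\end{equation}

The next two lemmas are standard.

\begin{Lem}[Scalar equations]\label{scalar}
Let $a$ be measurable with $0<\lambda\le a\le\Lambda$, let $3<p<\infty$, and let $\bF\in L^p(\Om,\R^3)$. In {\rm(i)--(iii)}, let $z\in V$ satisfy $(a\nabla z,\nabla v)=(\bF,\nabla v)$ for all $v\in V$.
\begin{itemize}
\item[(i)] $z$ is H\"older continuous on $\cOm$, and $\|z\|_\infty\le C(\Om,p,\lambda,\Lambda)(\|z\|_2+\|\bF\|_p)$.
\item[(ii)] If $\Om$ is $C^2$ and $a\in C^0(\cOm)$, then $z\in W^{1,p}(\Om)$.
\item[(iii)] If $\Om$ is $C^{2,\alpha}$ and $a,\bF$ are $C^{1,\alpha}$ on $\cOm$, then $z\in C^{2,\alpha}(\cOm)$.
\item[(iv)] Let $f\in L^{p/2}(\Om)$. If $z\in H^1(\Om)$ solves $-\nabla\cdot(a\nabla z)=f+\nabla\cdot\bF$ in $\Om$ and has H\"older continuous trace, then $z$ is H\"older continuous on $\cOm$.
\end{itemize}
\end{Lem}

Parts (i) and (iv) are the De Giorgi--Nash theorem. See \cite[Theorems 8.16 and 8.29]{GT} for the Dirichlet problem. For the Neumann problem see \cite[Proposition 3.6]{Ni}, where it is reduced by reflection to the interior estimate \cite[Theorem 8.24]{GT}. Part (ii) is contained in \cite[Theorem 1]{AQ}, and (iii) is Schauder's theory \cite[Sections 6.3 and 6.7]{GT}.

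\begin{Lem}[Div-curl systems]\label{divcurl}
Let $\bB\in H(\curl,\Om)$ and $\nabla\cdot\bB\in L^2(\Om)$. On $\p\Om$, let $\nu\cdot\bB=0$ in Case I and $\nu\times\bB=\bo$ in Case II.
\begin{itemize}
\item[(i)] If $\Om$ is $C^2$ and $\nabla\times\bB$, $\nabla\cdot\bB$ are in $L^q$, then $\bB\in W^{1,q}(\Om,\R^3)$.
\item[(ii)] Let $\Om$ be $C^{3,\alpha}$, simply connected in Case I and without holes in Case II. If $\nabla\times\bB$ and $\nabla\cdot\bB$ are $C^{1,\alpha}$ on $\cOm$, then $\bB\in C^{2,\alpha}(\cOm,\R^3)$.
\end{itemize}
\end{Lem}

Part (i) is proved in \cite{AS} for every exponent $p\in(1,\infty)$, assuming also $\bB\in L^p$. This assumption holds here: $p=2$ gives $\bB\in H^1\subset L^6$, and then $p=\min\{q,6\}$ gives $\bB\in L^\infty$. For (ii) see \cite{BW}, \cite[Proposition 2.1]{BP} and \cite[Lemma 2.2]{Pan18}.

We now split a curl-free field into a gradient and a remainder. Since the remainder need not be harmonic, it can be chosen regular even on a Lipschitz domain. This fact is known (see \cite{CM} for a general version), and the usual gluing argument proves what we need.

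\begin{Lem}\label{pot}
Every $\bY\in X$ can be written as $\bY=\nabla\varphi+\bh$, where $\varphi\in V$, $\bh\in C^2(\cOm,\R^3)$ and
\[
\|\varphi\|_{H^1(\Om)}+\|\bh\|_{C^2(\cOm)}\le C\|\bY\|_2.
\]
\end{Lem}

\begin{proof}
Cover $\cOm$ by finitely many open sets $U_i$, each either a ball in $\Om$ or a cylinder which $\p\Om$ cuts, along a Lipschitz graph, into two simply connected Lipschitz domains. Take $\chi_i\in C_c^\infty(U_i)$ with $\sum_i\chi_i=1$ on $\cOm$. By Poincar\'e's lemma \cite[Theorem I.2.9]{GR}, $\bY=\nabla g_i$ on $U_i\cap\Om$.

We normalize $g_i$ to have mean zero, except on the cylinders in Case I. There the zero extension of $\bY$ is curl-free, so it has a potential $g_i$ on all of $U_i$. This potential is constant on $U_i\setminus\cOm$, and we take the constant to be zero. With either normalization $\chi_ig_i\in V$, and $\|g_i\|_{H^1(U_i\cap\Om)}\le C\|\bY\|_2$ by Poincar\'e's inequality. Now
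\[
\bY=\nabla\Big(\sum_i\chi_ig_i\Big)+\bY',\qquad \bY'=-\sum_ig_i\nabla\chi_i.
\]
We have $\bY'\in X$ because $\nabla V\subset X$. If $\bY\in H^m$ for an integer $m\ge0$, then $\nabla g_i=\bY$ gives $\|\bY'\|_{H^{m+1}}\le C_m\|\bY\|_{H^m}$. Repeat the construction on $\bY'$. After four steps the remainder lies in $H^4(\Om,\R^3)\hookrightarrow C^2(\cOm,\R^3)$.
\end{proof}

\section{Existence of Weak Solutions}

From now on the data are as in Theorem \ref{main1} or \ref{main2}. Put $\bH^0=\bo$ in Case I and $\bE^0=\bo$ in Case II. In both cases set
\[
\bJ^0=\nabla\times\bH^0,\qquad M=\|\bE^0\|_q+\|\bJ^0\|_q,\qquad \bH^*=\bH^0-\nabla g,
\]
where $g\in H^1_0(\Om)$ solves $\Delta g=\nabla\cdot\bH^0$. Then $\nabla\times\bH^*=\bJ^0$. The set $\bH^*+\cW$ consists of the divergence-free fields $\bH\in H(\curl,\Om)$ with $\nu\cdot\bH=0$ in Case I, and with $\nu\times\bH=\nu\times\bH^0$ in Case II. So Definitions 3.1 and 6.1 of \cite{PZ} take a common form.

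\begin{Def}
A \emph{weak solution} is a pair $u\in u^0+H^1_0(\Om)$, $\bH\in\bH^*+\cW$ such that
\begin{align}
(\nabla u,\nabla v)&=\int_\Om\sigma(u)^{-1}|\nabla\times\bH|^2v\,dx&&\forall v\in H^1_0(\Om)\cap L^\infty(\Om),\label{weak-u}\\
(\sigma(u)^{-1}\nabla\times\bH,\nabla\times\bw)&=(\bE^0,\nabla\times\bw)&&\forall\bw\in\cW.\label{weak-H}
\end{align}
\end{Def}

We first study the electric field for a given conductivity.

\begin{Lem}\label{key}
Let $a,b:\Om\to[\sigma_1,\sigma_2]$ be measurable.
\begin{itemize}
\item[(i)] There is a unique field $\bE=\bE_a$ with
\begin{equation}\label{Ea}
\bE-\bE^0\in X,\qquad a\bE-\bJ^0\in X^\perp.
\end{equation}
It satisfies $\|\bE_a\|_2\le CM$ and
\begin{equation}\label{diff}
\sigma_1\|\bE_a-\bE_b\|_2\le\|(a-b)\bE_b\|_2.
\end{equation}
\item[(ii)] $\bE_a=\nabla\Phi+\bk$, where $\Phi\in H^1(\Om)$ is H\"older continuous on $\cOm$ and $\|\Phi\|_\infty+\|\bk\|_\infty\le CM$. Identity \eqref{joule} holds in the sense of distributions.
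\item[(iii)] For every $v\in H^1_0(\Om)$,
\begin{equation}\label{cacc}
\|v\bE_a\|_2\le CM\|\nabla v\|_2.
\end{equation}
\end{itemize}
\end{Lem}

\begin{proof}
{\it Step 1}. For $\bY=\bE-\bE^0\in X$, condition \eqref{Ea} reads $(a\bY,\bZ)=(\bJ^0-a\bE^0,\bZ)$ for all $\bZ\in X$. The Lax--Milgram theorem gives a unique solution and the $L^2$ bound. Moreover, $\bE_a-\bE_b\in X$ is orthogonal to
\[
a\bE_a-b\bE_b=a(\bE_a-\bE_b)+(a-b)\bE_b\in X^\perp,
\]
which gives \eqref{diff}.

{\it Step 2}. By Lemma \ref{pot},
\begin{equation}\label{split}
\bE=\bE^0+\nabla\varphi+\bh,\qquad \varphi\in V,\qquad \|\varphi\|_{H^1(\Om)}+\|\bh\|_{C^2(\cOm)}\le CM.
\end{equation}
Since $\nabla V\subset X$, \eqref{Ea} implies
\begin{equation}\label{eq-phi}
(a\nabla\varphi,\nabla v)=\big(\bJ^0-a(\bE^0+\bh),\nabla v\big)\qquad\forall v\in V.
\end{equation}
By Lemma \ref{scalar}(i), $\varphi$ is H\"older continuous on $\cOm$ and $\|\varphi\|_\infty\le CM$.

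Case II of Lemma \ref{pot} applies to every curl-free $L^2$ field, so $\bE^0=\nabla\varphi^0+\bh^0$ with $\|\varphi^0\|_2+\|\bh^0\|_\infty\le CM$. Then $\|\nabla\varphi^0\|_q\le CM$. By Morrey's embedding, $\varphi^0$ is also H\"older continuous and bounded by $CM$. Take $\Phi=\varphi+\varphi^0$ and $\bk=\bh+\bh^0$.

Both $\bJ^0$ and $a\bE-\bJ^0$ are orthogonal to $\nabla H^1_0(\Om)$. Hence $(a\bE,\nabla(\Phi\zeta))=0$ for $\zeta\in C_c^\infty(\Om)$. Substituting $\nabla\Phi=\bE-\bk$ gives
\[
\int_\Om a|\bE|^2\zeta\,dx=(a\bE,\ \zeta\bk-\Phi\nabla\zeta),
\]
which is \eqref{joule}.

{\it Step 3}. Take $\zeta=v^2$ with $v\in C_c^\infty(\Om)$. By (ii) and Poincar\'e's inequality,
\[
\sigma_1\|v\bE\|_2^2\le(av\bE,\ v\bk-2\Phi\nabla v)\le CM\|v\bE\|_2\|\nabla v\|_2.
\]
This proves \eqref{cacc} for such $v$. Density and Fatou's lemma extend it to $H^1_0(\Om)$.
\end{proof}

For $w\in L^2(\Om)$ put $a=\sigma(w)$. By Lemma \ref{key},
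\[
\int_\Om a|\bE_a|^2|v|\,dx\le\sigma_2\|\bE_a\|_2\|v\bE_a\|_2\le CM^2\|\nabla v\|_2\qquad\forall v\in H^1_0(\Om).
\]
So there is a unique $T(w)\in u^0+H^1_0(\Om)$ with
\begin{equation}\label{T}
(\nabla T(w),\nabla v)=\int_\Om a|\bE_a|^2v\,dx\qquad\forall v\in H^1_0(\Om),
\end{equation}
and $\|T(w)\|_{H^1(\Om)}\le R:=C(M^2+\|u^0\|_{H^1(\Om)})$.

\begin{Lem}\label{map}
{\rm(i)} If $(u,\bH)$ is a weak solution and $a=\sigma(u)$, then $\nabla\times\bH=a\bE_a$ and $T(u)=u$. Conversely, if $T(u)=u$, there is exactly one $\bH\in\bH^0+\mathbb H^\perp$ such that $(u,\bH)$ is a weak solution.

{\rm(ii)} For all $w,z\in L^2(\Om)$,
\begin{equation}\label{stab}
\|\nabla(T(w)-T(z))\|_2\le CM\,\|(\sigma(w)-\sigma(z))\bE_{\sigma(z)}\|_2.
\end{equation}
\end{Lem}

\begin{proof}
(i) Fix $u\in u^0+H^1_0(\Om)$ and put $a=\sigma(u)$. Let $\bH\in\bH^*+\cW$. By \eqref{HW}, $\nabla\times\bH-\bJ^0\in X^\perp$, and \eqref{weak-H} means $a^{-1}\nabla\times\bH-\bE^0\in X$. Thus \eqref{weak-H} is equivalent to $\nabla\times\bH=a\bE_a$. When this holds, \eqref{weak-u} is equivalent to $T(u)=u$, because $H^1_0\cap L^\infty$ is dense in $H^1_0$.

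By \eqref{Ea} and \eqref{HW}, the equation $\nabla\times\bH=a\bE_a$ has a solution in $\bH^*+\cW$. Its solutions form a coset of $\mathbb H$, so exactly one of them has $\bH-\bH^0\perp\mathbb H$.

(ii) Put $a=\sigma(w)$, $b=\sigma(z)$ and $v=T(w)-T(z)\in H^1_0(\Om)$. We have
\[
a|\bE_a|^2-b|\bE_b|^2=a(\bE_a-\bE_b)\cdot(\bE_a+\bE_b)+(a-b)\bE_b\cdot\bE_b.
\]
Multiply by $v$ and integrate. Using \eqref{T}, \eqref{diff} and then \eqref{cacc}, we get
\[
\|\nabla v\|_2^2\le C\|(a-b)\bE_b\|_2\big(\|v\bE_a\|_2+\|v\bE_b\|_2\big)\le CM\|(a-b)\bE_b\|_2\|\nabla v\|_2.\qedhere
\]
\end{proof}

\begin{Thm}\label{exist}
Each of \eqref{P1} and \eqref{P2} has a weak solution with $\bH\in\bH^0+\mathbb H^\perp$.
\end{Thm}

\begin{proof}
The set $\{w\in H^1(\Om):\|w\|_{H^1(\Om)}\le R\}$ is convex and compact in $L^2(\Om)$, and $T$ maps it into itself. If $w_n\to z$ in $L^2(\Om)$, then by \eqref{sig} the functions $\sigma(w_n)$ are uniformly bounded and converge to $\sigma(z)$ in measure. Dominated convergence and \eqref{stab} give $T(w_n)\to T(z)$ in $H^1(\Om)$. By Schauder's theorem $T$ has a fixed point, and Lemma \ref{map}(i) supplies $\bH$.
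\end{proof}

\section{Regularity of Weak Solutions}

Let $(u,\bH)$ be any weak solution. Put $a=\sigma(u)$ and $\bE=\bE_a$, and take $\varphi,\bh,\Phi,\bk$ from the proof of Lemma \ref{key}. By Lemma \ref{map}(i), $-\Delta u=a|\bE|^2$, and the field $\bB=\bH-\bH^0$ satisfies
\begin{equation}\label{eq-B}
\nabla\times\bB=a\bE-\bJ^0,\qquad \nabla\cdot\bB=-\nabla\cdot\bH^0,
\end{equation}
with the boundary condition of Lemma \ref{divcurl}.

\subsection{Higher integrability of derivatives}\

\begin{Thm}\label{reg1}
Let $u^0\in W^{1,q}(\Om)$. Then $u$ is H\"older continuous on $\cOm$. If moreover $\Om$ is $C^2$, then $(u,\bH)\in W^{1,q}(\Om)\times W^{1,q}(\Om,\R^3)$.
\end{Thm}

\begin{proof}
{\it Step 1}. By \eqref{sig}, $\Theta(t)=\int_0^t\sigma(s)^{-1}ds$ is a $C^1$ bi-Lipschitz map of $\R$ onto itself. Hence $\psi=\Theta(u)+\Phi^2/2$ belongs to $H^1(\Om)$, and
\[
a\nabla\psi=\nabla u+\Phi a\bE-a\Phi\bk.
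\]
Take the divergence and use $-\Delta u=a|\bE|^2$ and \eqref{joule}. The quadratic term cancels, leaving
\[
-\nabla\cdot(a\nabla\psi)=a\bE\cdot\bk+\nabla\cdot(a\Phi\bk).
\]
Here $a\bE\cdot\bk\in L^2$ and $a\Phi\bk\in L^\infty$. The trace of $\psi$ is $\Theta(u^0)+\Phi^2/2$, which is H\"older continuous since $q>3$. By Lemma \ref{scalar}(iv) with $p=4$, $\psi$ is H\"older continuous on $\cOm$. So is $u=\Theta^{-1}(\psi-\Phi^2/2)$.

{\it Step 2}. Let $\Om$ be $C^2$. Since now $a\in C^0(\cOm)$, Lemma \ref{scalar}(ii) applies to \eqref{eq-phi} and gives $\varphi\in W^{1,q}(\Om)$. Then $\bE\in L^q$ by \eqref{split}, and $\bH\in W^{1,q}$ by \eqref{eq-B} and Lemma \ref{divcurl}(i).

Let $N$ be the Newtonian potential of $a|\bE|^2\in L^{q/2}(\Om)$, so that $-\Delta N=a|\bE|^2$ in $\Om$. By \cite[Theorem 9.9]{GT} and $q>3$, we have $N\in W^{2,q/2}(\Om)\subset W^{1,q}(\Om)$. The function $u-u^0\in H^1_0(\Om)$ satisfies the equation of Lemma \ref{scalar} with coefficient $1$ and $\bF=\nabla N-\nabla u^0\in L^q$. Part (ii) of that lemma gives $u\in W^{1,q}(\Om)$.
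\end{proof}

\subsection{H\"older continuity of derivatives}\

\begin{Thm}\label{reg2}
Under the hypotheses of Theorem \ref{main1}{\rm(ii)} or \ref{main2}{\rm(ii)}, $(u,\bH)\in C^{2,\alpha}(\cOm)\times C^{2,\alpha}(\cOm,\R^3)$.
\end{Thm}

\begin{proof}
Theorem \ref{reg1} now applies with every finite $q>3$, so $-\Delta u\in L^p(\Om)$ for all $p<\infty$. By \cite[Theorem 9.15]{GT}, $u\in W^{2,p}(\Om)$ for all $p<\infty$. Hence $u$ and $a=\sigma(u)$ belong to $C^{1,\alpha}(\cOm)$.

The fields $\bE^0,\bJ^0,\bh$ are also $C^{1,\alpha}$ on $\cOm$. Lemma \ref{scalar}(iii), applied to \eqref{eq-phi}, gives $\varphi\in C^{2,\alpha}(\cOm)$, so $\bE$ is $C^{1,\alpha}$ on $\cOm$ by \eqref{split}. Then $u\in C^{2,\alpha}(\cOm)$ by \cite[Theorem 6.14]{GT}, and $\bH\in C^{2,\alpha}(\cOm,\R^3)$ by \eqref{eq-B} and Lemma \ref{divcurl}(ii).
\end{proof}

\section{Uniqueness under Small Boundary Data}

This section does not use Section 4. The domain is only Lipschitz, and $u^0\in H^1(\Om)$.

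\begin{Thm}\label{uniq}
There is $C_0=C_0(\Om,q,\sigma_1,\sigma_2)>0$ with the following property. If $\sigma$ is Lipschitz with constant $L>0$ and $M<\eta:=(C_0L)^{-1/2}$, then exactly one weak solution has $\bH\in\bH^0+\mathbb H^\perp$.
\end{Thm}

\begin{proof}
For $w,z\in u^0+H^1_0(\Om)$, estimates \eqref{stab} and \eqref{cacc} give
\[
\|\nabla(T(w)-T(z))\|_2\le CML\|(w-z)\bE_{\sigma(z)}\|_2\le C_0LM^2\|\nabla(w-z)\|_2.
\]
If $M<\eta$, then $T$ is a contraction of $u^0+H^1_0(\Om)$ and has exactly one fixed point. Lemma \ref{map}(i) completes the proof.
\end{proof}

Since $M=\|\bE^0\|_q$ in Case I and $M=\|\nabla\times\bH^0\|_q$ in Case II, Theorems \ref{exist}, \ref{reg1}, \ref{reg2} and \ref{uniq} prove Theorems \ref{main1} and \ref{main2}.

\end{document}
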